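\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\title{Saturation Time and Growth of an Interface\\ with Locally Conserved Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the interface model of Koduvely and Dhar, also known as the stochastic Fredkin chain, on a segment of length $L$. Let $z$ be the exponent of its inverse spectral gap. We prove a logarithmic Sobolev inequality with the same exponent. Hence the time needed to reach the steady state from the worst initial profile has exponent exactly $z$, where the gap alone gives the bound $z+1$. We also prove $z\le 2.73$, which lowers the known bound on this time from $L^{9/2}$ to $L^{2.73+o(1)}$. From any initial profile, the time-averaged mean square height grows at least as $t^{1/z-o(1)}$ until it saturates. In the steady state the growth exponent lies between $0.183$ and $1/5$, which excludes both the Edwards--Wilkinson and the Kardar--Parisi--Zhang values.
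\end{abstract}

\section{Introduction}

The dynamical exponent of a fluctuating interface is usually measured in one of two ways. One can start from a flat profile and record how long the height takes to saturate, or one can compute the gap of the evolution operator. The first method follows a state far from equilibrium, while the second describes small perturbations of the steady state. For a reversible model with exponentially many configurations, general theory only says that the two times differ by at most a factor of the order of the system size $L$.

Koduvely and Dhar \cite{kd} used both methods on a model in which the minimum of the height is conserved locally. They obtained it as the many-color limit of a dimer deposition-evaporation process. Their data suggested $z\approx 2.5$, the value proposed for ring polymers in a gel \cite{ord}. This differs from the Edwards--Wilkinson value $2$ and the Kardar--Parisi--Zhang value $3/2$.

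The same evolution operator later appeared as the Fredkin spin chain \cite{sk}. More recent numerical work has suggested values near $8/3$ \cite{singh}, and relaxation from special initial states has been simulated in \cite{cgl}. There are few rigorous results. Movassagh \cite{mov}, building on \cite{bravyi}, showed that the gap is polynomially small. Caraceni and Stauffer \cite{cs} improved his lower bound to $L^{-9/2}$ per attempted move. In continuous time this means $z\le 7/2$, and a saturation time $O(L^{9/2})$. These are the best published upper bounds we know. In the other direction, McCarthy, Singh, Gopalakrishnan and Vasseur \cite{mc} showed that $z\ge 5/2$ on a ring.

The main result of this paper is that the factor $L$ between the two times can be removed. {\it The worst-case saturation time and the inverse gap have the same exponent.} The proof does not use the value of this exponent, so any bound on $z$ carries over to arbitrary initial profiles. We also show that $z\le2.73$, and we bound the growth of the height at earlier times.

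Several of our tools are borrowed. Growing a uniform tree one leaf at a time is due to Luczak and Winkler \cite{lw}. It was applied to spectral gaps in \cite{bravyi,cs} and developed further in \cite{ccs,fl}. Revealing variables successively is the martingale method of Lu and Yau \cite{ly}. The use of the square root of a pair density in section 6 is modeled on the Hoffmann-Ostenhof inequality \cite{ho}.

Section 2 defines the model and states the results, and section 3 collects properties of the steady state. In sections 4 and 5 we express relaxation times through a resistance. Section 6 proves the logarithmic Sobolev inequality, section 7 treats the growth of the height, and section 8 bounds $z$. Section 9 lists what remains open.

\section{Definition of the Model and Results}

Let $L=2n\ge4$. A profile is a sequence of integers $h_x\ge0$ with $h_0=h_L=0$ and $h_x-h_{x-1}=\pm1$. We write its steps as letters $U$ and $D$. The profiles then form the set $\cD_n$ of Dyck words, whose number is the Catalan number $C_n$. We call a word in $\cD_n$ a tree of size $n$, and a pair $UD$ a peak.

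The flip $UD\leftrightarrow DU$ at a site $2\le x\le L-2$ has the same rate in both directions, and this rate depends on the two neighboring letters. {\it It is zero if the left neighbor is $D$ and the right neighbor is $U$.} In the other three cases it takes arbitrary fixed positive values. A flip at $x$ therefore conserves $\min(h_{x-2},\dots,h_{x+2})$.

We also need arbitrary words. Deleting peaks repeatedly from a word leaves its irreducible string $D^aU^b$, whose length we call $k$. The words of length $N$ with a given irreducible string form a sector. Let $w^x$ be the word $w$ with a peak inserted after its first $x$ letters. For a function $f$ on a sector $\mathcal S$ put
\begin{equation}
\Gamma f(w)=\sum_{x=1}^{|w|}\big[f(w^x)-f(w^{x-1})\big]^2,\qquad
\cE(f)=\frac1{|\mathcal S|}\sum_w\Gamma f(w),
\end{equation}
where $w$ runs over words of length $N-2$ with the same irreducible string.

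Sliding a peak past one letter is an allowed flip, and every allowed flip arises in one or two such ways. So on $\cD_n$ the Dirichlet form of the model lies between two constant multiples of $\cE$. Each sector is connected, since peaks can be slid to the left end one after another. In particular the steady state is uniform on $\cD_n$.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if this holds both ways. Constants may depend on the rates and on fixed exponents, but never on sizes or times. Let $T_n$ be the best constant in $\Var f\le T_n\cE(f)$ on $\cD_n$. It is the inverse gap up to a constant factor, and we define
\[
z=\limsup_{n\to\infty}\frac{\log T_n}{\log n}.
\]
The saturation time $t_{\rm sat}$ is the first time at which, from every initial profile, every profile has probability within a factor $1\pm e^{-1}$ of its steady state value. It is at least the total variation mixing time, which is $\gtrsim T_n$. Finally, $\Ent\rho=\E[\rho\log(\rho/\E\rho)]$.

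\head{Theorem 1.} {\it Suppose that $T_n\lesssim n^\zeta$, with $5/2<\zeta\le3$. Then for all $f$ on $\cD_n$,
\begin{equation}
\Ent f^2\lesssim L^\zeta(\log L)^6\,\cE(f),\qquad\text{and}\qquad t_{\rm sat}\lesssim L^\zeta(\log L)^7. \label{lsi}
\end{equation}
Consequently $\limsup\,\log t_{\rm sat}/\log L=z$, and the same holds for the total variation mixing time.}

\head{Theorem 2.} {\it Let $\delta>0$ and $t\ge1$. For any initial profile, the mean square height $W^2(t)=L^{-1}\sum_x\E h_x(t)^2$ satisfies
\begin{equation}
\frac1t\int_t^{2t}W^2(s)\,ds\gtrsim\min(t^{1/z},L)^{1-\delta}. \label{grow}
\end{equation}
In the steady state, the height at the midpoint satisfies
\begin{equation}
\min(t^{1/z},L)^{1-\delta}\lesssim\E\,[h_n(t)-h_n(0)]^2\lesssim t^{2/5}. \label{stat}
\end{equation}}

\head{Theorem 3.} {\it The exponent satisfies $5/2\le z\le2.73$.}

\medskip
The lower bound in Theorem 3 is the analogue for fixed ends of the result of \cite{mc}. We include a short proof because we need it to let $\zeta$ decrease to $z$ in (\ref{lsi}). From now on $\gamma=\zeta-2\in(1/2,1]$.

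\section{Steady State Properties of a Sector}

A sector with word length $s$ and string length $k$ contains
\[
K(s,k)=\frac{k+1}{s+1}\binom{s+1}{(s-k)/2}
\]
words. Put $\varphi(y)=\frac12[(1+y)\log(1+y)+(1-y)\log(1-y)]$. On $[0,1]$ we have $\varphi'\ge0$, $\varphi''\ge1$ and $\varphi\le y^2$. The usual binomial estimates give
\begin{equation}
\frac1{(s+1)^2}\le\frac{K(s,k)}{2^se^{-s\varphi(k/s)}}\le1,\qquad
K(s,k)\lesssim 2^s\,\frac{k+1}{s^{3/2}}\,e^{-ck^2/s}. \label{count}
\end{equation}
In $\cD_n$ the event $h_x=k$ has probability $K(x,k)K(L-x,k)/C_n$. Hence $\E h_x^4\lesssim x^2$ for $x\le n$, and $\Var h_n\asymp n$.

Cut a word of a given sector into two parts of lengths $s_1,s_2$, with string lengths $k_1,k_2$. Then $j=(k_1+k_2-k)/2$ pairs cancel across the cut. The first string consists of the first $k_1-j$ letters of the full string followed by $U^j$. The second is $D^j$ followed by the remaining letters. So $(k_1,k_2)$ determines both strings, and has probability
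\begin{equation}
\frac{K(s_1,k_1)K(s_2,k_2)}{K(s_1+s_2,k)},\qquad |k_1-k_2|\le k\le k_1+k_2. \label{split}
\end{equation}
{\it For $s_1=s_2$ this law is symmetric in $k_1$ and $k_2$.}

A word of length $N=2n+k$ consists of $k+1$ trees separated by the letters of its irreducible string. Given their sizes $m=(m_0,\dots,m_k)$, the trees are independent and uniform. Mark one of them, choosing tree $l$ with probability $a_l=(m_l+1)/(n+k+1)$. The marked index $*$ is uniform. Given $*$, the sizes have the law
\[
P_{k,n}(m)=\frac{\omega(m)}{Z_{k,n}},\qquad \omega(m)=(m_*+1)\prod_lC_{m_l},\qquad Z_{k,n}=\binom{2n+k}{n}.
\]
An unmarked tree has size $i$ with probability $p_n(i)=C_iZ_{k-1,n-i}/Z_{k,n}$. We need two properties of these laws.

\head{Property I.} {\it A sample of $P_{k,n+1}$ can be obtained from a sample of $P_{k,n}$ by adding $1$ to one randomly chosen coordinate.}

We use induction on $k$, the case $k=0$ being trivial. Put
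\[
r_k(j)=\frac{Z_{k,j+1}}{Z_{k,j}}=\frac{4M(M-1)}{M^2-k^2},\qquad M=2j+k+2.
\]
For $i\le n$ we have $C_{i+1}/C_i=4-6/(i+2)\le r_k(n)$. Thus $p_{n+1}(i+1)\le p_n(i)$, so $n-i$ increases stochastically with $n$.

Next, $p_{n+1}(i)/p_n(i)=r_{k-1}(n-i)/r_k(n)$, and this is at most $1$ at $i=0$. The sublevel sets of $r_{k-1}$ are intervals, because $(4-c)M^2-4M+c(k-1)^2$ is either convex or decreasing for $M>0$. So the ratio is at most $1$ up to some value of $i$ and larger afterwards. Hence $i$ also increases stochastically.

The monotone coupling of $p_n$ and $p_{n+1}$ therefore changes $i$ by $1$ or by $0$. In the first case we keep the other sizes, and in the second we apply the induction hypothesis to them.

\head{Property II.} {\it Let $k\ge1$ and $\xi=\min(N,N^2/k^2)$. Then}
\begin{gather}
\sum_{l\ge i}p_n(l)\lesssim\min(i,\xi)\,p_n(i)\quad(i\ge1),\qquad
\sum_i(i+1)p_n(i)\gtrsim\sqrt\xi, \label{tail}\\
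\E\sum_l(m_l+1)^\gamma\lesssim N\xi^{\gamma-1}=\max\big(N^\gamma,N^{2\gamma-1}k^{2-2\gamma}\big). \label{mom}
\end{gather}

To see this, write, with $M=N-2l-1$,
\begin{equation}
\frac{p_n(l+1)}{p_n(l)}=\frac{2l+1}{2l+4}\,\frac M{M-1}\Big(1-\frac{(k-1)^2}{M^2}\Big). \label{ratio}
\end{equation}
We have $2(n-l)\le M\le N$ and $(k-1)^2/N^2+1/N\ge1/(4\xi)$. So for $l\ge i$,
\[
\frac{p_n(l)}{p_n(i)}\lesssim\Big(\frac{i+1}{l+1}\Big)^{3/2}\Big(\frac{n-i+1}{n-l+1}\Big)^{1/2}e^{-(l-i)/4\xi}.
\]
Summing separately over $l\le(n+i)/2$ and $l>(n+i)/2$ gives the first part of (\ref{tail}). The case $i=0$ gives in the same way $\sum_l(l+1)^\gamma p_n(l)\lesssim\xi^{\gamma-1/2}$; here we use $\gamma>1/2$. Since $k\le N/\sqrt\xi$ and the marked tree contributes at most $N^\gamma$, we obtain (\ref{mom}).

For the second part of (\ref{tail}) we may assume $\xi\ge8$, so that $n\ge N/4$. We have $p_n(0)=(n+k)/N\ge1/2$. For $l\le\xi/8$ the last factor in (\ref{ratio}) is at least $1-4/\xi$. Hence $p_n(l)\gtrsim(l+1)^{-3/2}$ in this range, which suffices.

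\section{Dynamics in a Sector}

We define the resistance $R_n$ as the best constant in
\begin{equation}
\big[\E f-\E f(UDw)\big]^2\le R_n\,\E\,\Gamma f(w). \label{res}
\end{equation}
Here $f$ is a function on $\cD_{n+1}$, $\E f$ is its uniform average, and $w$ is uniform in $\cD_n$. Thus $R_n$ is the cost of absorbing into a tree a peak placed at its left end. By reflection the right end has the same resistance. In this section we assume $R_m\le Am^\gamma$, with $A\ge1$.

Let $G(m)$ be the average of $f$ over words with sizes $m$. For sizes with total $|m|=n-1$, let $\Gamma(m)$ be the corresponding average of $\Gamma f$. If $e_l$ denotes a unit vector, then for $i<j$
\begin{equation}
\big[G(m+e_i)-G(m+e_j)\big]^2\lesssim A\,\Gamma(m)\sum_{l=i}^j(m_l+1)^\gamma. \label{chain}
\end{equation}
Indeed, let $G_l^-$ and $G_l^+$ be the averages of $f$ when a peak is inserted at the left or right end of tree $l$. Apply (\ref{res}) after averaging over the other trees. It bounds $[G(m+e_l)-G_l^\pm]^2$ by $R_{m_l}$ times the part of $\Gamma(m)$ belonging to the letters of tree $l$. Also $[G_{l-1}^+-G_l^-]^2$ is at most the part belonging to the separating letter. Adding these differences and using the Cauchy--Schwarz inequality gives (\ref{chain}). The same bound holds with $G_i^-$ in place of $G(m+e_i)$.

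{\it Any functions $G$ and $\Gamma\ge0$ that obey (\ref{chain}) satisfy}
\begin{equation}
\Var_{P_{k,n}}G\lesssim\frac{AN^{1+\gamma}}{Z_{k,n}}\sum_{|m|=n-1}\omega(m)\,\Gamma(m)\sum_{l\ne*}(m_l+1). \label{sizes}
\end{equation}

To prove this we reveal the unmarked sizes one by one, always from an end, so that the remaining trees are consecutive. Say the first is $m_0$, and put $g(i)=\E[G\,|\,m_0=i]$ and $y_i=g(i)-g(0)$. Summation by parts and (\ref{tail}) give
\[
\sum_ip_n(i)y_i^2\lesssim\sum_{i\ge1}\min(i,\xi)\,p_n(i)\,|y_i|\,|y_i-y_{i-1}|.
\]
By Cauchy--Schwarz and $\min(i,\xi)^2\le i\xi$,
\[
\Var g\lesssim\sum_{i\ge1}i\xi\,p_n(i)\,[g(i)-g(i-1)]^2.
\]
Let $m=(i-1,m')$, where $m'$ has the law $P_{k-1,n-i}$. By Property I, $g(i)-g(i-1)$ is the mean of $G(m+e_0)-G(m+e_j)$ for a random $j$. By (\ref{chain}) and (\ref{mom}) its square is $\lesssim AN\xi^{\gamma-1}\E\,\Gamma(m)$. Here we used that the right side of (\ref{mom}) increases with $N$ and $k$.

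Since $p_n(i)P_{k-1,n-i}(m')\le4\omega(m)/Z_{k,n}$, this bounds $\Var g$ by the term $l=0$ of (\ref{sizes}). Given the revealed sizes, the others again have a law of the type $P_{k,n}$. So each later step is bounded by its own term, and adding the conditional variances proves (\ref{sizes}).

{\it If $R_m\lesssim m^\gamma$ and $T_m\lesssim m^\zeta$, then in every sector}
\begin{equation}
\E\big(f-\E[f|*]\big)^2\lesssim N^\zeta\cE(f),\qquad
\Var f\lesssim\Big(1+\frac{\sqrt N}{k}\Big)N^\zeta\cE(f), \label{sector}
\end{equation}
{\it where the factor $1+\sqrt N/k$ is omitted for $k=0$.}

Given the sizes the trees are independent, so $\E\Var(f|m)\lesssim N^\zeta\cE(f)$. Averaging (\ref{sizes}) over $*$, and using $(k+1)Z_{k,n}=(n+k+1)|\mathcal S|$, gives the same bound for $\E\Var(G|*)$. This proves the first inequality.

For the second, exchangeability shows that every function $\psi$ of the mark satisfies $\Var\E[\psi|m]=\varrho\Var\psi$, with $1-\varrho=(k+1)^2\E a_0a_1$. By duality, $\Var\E[G|*]\le\varrho\Var G$. Hence $(1-\varrho)\Var G\le\E\Var(G|*)$. It remains to note that, by (\ref{tail}),
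\[
1-\varrho=\frac{k+1}{n+k+1}\sum_i(i+1)p_n(i)\gtrsim\min(1,k/\sqrt N).
\]

\section{Equivalence to a Resistance Problem}

We now show that each of the two hypotheses of (\ref{sector}) implies the other. {\it For $1/2<\gamma\le1$,}
\begin{equation}
R_n\lesssim n^\gamma\quad\Longleftrightarrow\quad T_n\lesssim n^{2+\gamma}. \label{equiv}
\end{equation}

\head{From the resistance to the gap.} Mark uniformly one of the $2n+1$ sites of a word in $\cD_n$. The word splits uniquely as $\alpha P\beta$, where $\alpha$ and $\beta$ are trees. Either $P=Uw'D$ and the mark is a site of the tree $w'$, or $P$ is empty and the mark lies between $\alpha$ and $\beta$. Reveal the three sizes $(a,p,b)$, and repeat inside $w'$ until $P$ is empty.

At each stage the sizes have weight $C_aw_pC_b$, where $w_0=1$ and $w_p=(2p-1)C_{p-1}=(p+1)C_p/2$ for $p\ge1$. This is within a factor $2$ of $\omega$ for $k=2$ with the middle tree marked. The conditional mean of $f$ obeys (\ref{chain}) by the same proof, since the peak only has to pass the two outer letters of $P$ in addition. So (\ref{sizes}) applies at each stage.

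After averaging over the earlier stages, the variance from one stage is
\[
\lesssim\frac{n^{1+\gamma}}{(2n+1)C_n}\sum(a+b+2)\,\Gamma f(w).
\]
The sum is over the marked words $w\in\cD_{n-1}$ that reach this stage, and $a,b$ are their sizes there. For each such word, the numbers $a+b+2$ add up to $O(n)$ over the stages. So all the stages together contribute $\lesssim n^{2+\gamma}\cE(f)$.

Given all the sizes, the trees $\alpha,\beta$ of the different stages are independent and uniform. Each lies on one side of the marked site $x$, so its size is at most $\frac12\max(x,2n-x)$. The mean of this bound over $x$ is at most $5n/6$, and $x$ is independent of the word. With $A_n=\max_{1\le m\le n}T_m/m^\zeta$, the remaining variance is therefore at most $\frac56A_nn^\zeta\cE(f)$. Thus $A_n\le C+\frac56A_n$, and $A_n$ is bounded.

\head{From the gap to the resistance.} Put $A=1+\max_{1\le m\le n}R_m/m^\gamma$ and $x=\lfloor\epsilon n\rfloor$, with $\epsilon$ small and $n$ large. Take $w$ uniform in $\cD_n$. Given $h_x=k$, its first $x$ letters are uniform in the sector of $U^k$. Replace them by a uniform word of length $s=x+2$ with the same string, and call the result $\tilde w$.

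By Property I, this replacement can be made by increasing the size of one tree in the prefix. The version of (\ref{chain}) with $G_0^-$, together with (\ref{mom}) and $\E h_x\lesssim\sqrt x$, gives
\[
\big[\E f(\tilde w)-\E f(UDw)\big]^2\lesssim A(\epsilon n)^\gamma\,\E\,\Gamma f(w).
\]
The density of $\tilde w$ relative to the uniform law on $\cD_{n+1}$ is
\[
\frac{C_{n+1}}{C_n}\frac{K(s-2,h_s)}{K(s,h_s)}
=\frac{C_{n+1}}{C_n}\frac{(s-h_s)(s+h_s+2)}{4s(s-1)}
=1+O\Big(\frac1s+\frac{h_s^2}{s^2}\Big).
\]
Hence $[\E f(\tilde w)-\E f]^2\lesssim s^{-2}\Var f\le s^{-2}T_{n+1}\E\,\Gamma f(w)$. Altogether $R_n/n^\gamma\le C\epsilon^\gamma A+C\epsilon^{-2}$, with $C$ independent of $\epsilon$. Choosing $C\epsilon^\gamma\le1/2$ shows that $A$ stays bounded. This proves (\ref{equiv}).

\section{Decay of the Entropy}

Assume $T_n\lesssim n^\zeta$, so that (\ref{sector}) holds. Two difficulties remain. Sectors with small $k$ carry the large factor $\sqrt N/k$. Also, steep parts of a profile carry much entropy, which a variance bound does not see.

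In this section $\E$ and the norm $\|\cdot\|$ refer to the uniform measure on all $2^N$ words, and $\cE(f)=2^{-N}\sum_w\Gamma f(w)$. Let $f\ge0$ with $\|f\|=1$. Write $\mu(F)=\E[f^2F]$, $H=\Ent f^2$ and $\ell=\log N$. {\it We show that, for $N\ge3$,}
\begin{equation}
H\lesssim\ell^6\Big[N^\zeta\cE(f)+1+\frac{\mu(k^2)}N\Big]. \label{ent}
\end{equation}
We may assume that $N$ is large. We use the subadditivity of entropy for product measures, the entropy inequality $\mu(F)\le H+\log\E e^F$, and the inequality of Rothaus \cite{ro},
\begin{equation}
\Ent g^2\le\Ent(g-\E g)^2+2\Var g. \label{roth}
\end{equation}

For an interval $I$, let $k(I)$ be the length of its irreducible string. Let $f_I$ be the average of $f$ given this string and the letters outside $I$. Put $V_I=\|f-f_I\|^2$, and let $\cE_I$ be the part of $\cE(f)$ due to moves inside $I$. By (\ref{sector}), for $b\ge1$,
\begin{equation}
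\big\|(f-f_I)\one\{k(I)\ge\sqrt{|I|}/b\}\big\|^2\lesssim b\,|I|^\zeta\cE_I. \label{local}
\end{equation}

For $u=1,2,4,\dots$, cut the word from the left into full blocks of length $u$ and at most one shorter block. Stop at the first $u\ge N$. There are $O(\ell)$ levels. Call a block $I$ {\it steep} if $k(I)>4(C_1\ell|I|)^{1/2}$, where $C_1$ is a large constant fixed in Step III. Single letters are not steep. Let $S(I)$ count the steep blocks among $I$ and its descendants, and let $S$ count all steep blocks.

\head{Step I. Decomposition over levels.} Let $\rho_u$ be the conditional mean of $f^2$ given the strings of the blocks at level $u$. Then $H$ is the sum of the differences $\Ent\rho_u-\Ent\rho_{2u}$ and the entropy at the top level. By (\ref{count}), the latter is $\lesssim\ell+\mu(k^2)/N$.

Given the strings at level $2u$, the pairs $X_I=(k_1,k_2)$ that describe the splitting of its blocks are independent, with the law (\ref{split}). So each difference is at most $\sum_I\E\Ent_{X_I}\rho_u$, where only $X_I$ is varied in the inner entropy.

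Let $\Lambda$ be minus the logarithm of the probability (\ref{split}). Put $g=\sqrt{\rho_u}$, and let $\bar g$ be its mean over $X_I$. On a finite space $\Ent y^2\le\E[\Lambda y^2]$, so (\ref{roth}) gives
\[
\E\Ent_{X_I}\rho_u\le\E\big[(2+\Lambda)(g-\bar g)^2\big].
\]
We have $\|g-\bar g\|^2\le V_I$. This follows from the triangle inequality, because $g$ is the conditional $L^2$ norm of $f$, while the conditional norm of $f_I$ does not depend on $X_I$.

By (\ref{count}), $\Lambda\lesssim\ell+k_1^2/|I_1|+k_2^2/|I_2|$, where $I_1,I_2$ are the two parts of $I$. A steep block $J$ is partitioned by its first non-steep descendants, and there are at most $2S(J)$ of these. Since $k$ is subadditive, Cauchy--Schwarz gives $k(J)^2\lesssim\ell S(J)|J|$. So for a large constant $C_0$, the event $\Lambda>C_0\ell$ implies $\Lambda\lesssim\ell S(I)$.

On this event we use $(g-\bar g)^2\le g^2+\bar g^2$. The term $\bar g^2$ contributes at most $N^{-2}$, since $X_I$ takes at most $(N+1)^2$ values. Summing over the $O(N)$ blocks gives
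\begin{equation}
H\lesssim\ell\sum_IV_I+\ell^2\mu(S)+\ell+\frac{\mu(k^2)}N. \label{step1}
\end{equation}

\head{Step II. Blocks with short strings.} Put $b=\ell^2$ and fix a level $u$. For a short block, or a full block with no full neighbor, we use $V_I\le1$. If $u\le b^2$, then (\ref{sector}) gives $V_I\lesssim bu^\zeta\cE_I$ directly.

Otherwise choose a full neighbor of $I$, and let $I_y$ be $I$ extended by $y$ letters into it, $1\le y\le u$. Call $I$ {\it flat} if the height difference across $I_y$ is below $\sqrt u/b$ in modulus for more than half of the values of $y$. The string length $k(I_y)$ is at least this modulus. Both quantities are determined by the string of $I$ and the outside letters, and so is $f_{I_y}$. Hence
\[
V_I\le\mu(I\text{ flat})+\frac2u\sum_y\big\|(f-f_{I_y})\one\{k(I_y)\ge\sqrt u/b\}\big\|^2.
\]
By (\ref{local}), the second terms add up to $\lesssim bu^\zeta\cE(f)$ over the level.

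To estimate the uniform probability of flatness, divide the neighbor into segments of length about $Cu/b^2$. For large $C$, a simple random walk spends on average at most a quarter of each segment in a given band of half-width $\sqrt u/b$, whatever its past. By the Azuma--Hoeffding inequality, flatness has probability at most $e^{-cb^2}$.

The blocks fall into three families, within each of which these events are independent. Apply the entropy inequality to $cb^2/2$ times the number of flat blocks in a family. This gives $\sum_I\mu(I\text{ flat})\lesssim(H+1)/b^2$. Summing over levels,
\begin{equation}
\sum_IV_I\lesssim\ell^2N^\zeta\cE(f)+\ell^{-3}H+\ell. \label{step2}
\end{equation}

\head{Step III. Steep blocks.} Fix a level with $M\ge1$ full blocks of length $u$, and put $d=(C_1\ell u)^{1/2}$. A full block is steep if its string is longer than $4d$. We call it {\it mild} if its string has length at most $3d$.

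Call the union $I$ of two adjacent full blocks {\it irregular} if $|k_1-k_2|>d$, or if the number $j$ of pairs cancelling between them exceeds $d$. By (\ref{count}) and the properties of $\varphi$, the probability (\ref{split}) is at most
\[
(N+1)^2\exp\Big[-\frac{(k_1-k_2)^2/4+j^2}{u}\Big].
\]
We fix $C_1$ so large that irregularity has probability at most $N^{-10}$ in every sector of $I$. In each sector $\E[f|*]^2\le(k(I)+1)\E f^2$, because the mark is uniform. The first inequality in (\ref{sector}) therefore gives
\begin{equation}
\mu(I\text{ irregular})\lesssim u^\zeta\cE_I+N^{-9}. \label{irr}
\end{equation}

A steep block can exchange places with a neighbor, but it can rarely stand next to a mild block. We use these two facts to count steep blocks. Let $\nu$ be the number of mild blocks. For $1\le a,c\le M$ define
\[
\chi_{a,c}=\frac1\nu\,\one\{\text{block $a$ is steep and block $c$ is mild}\},\qquad
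\psi(a,c)=\big\|f\sqrt{\chi_{a,c}}\big\|,
\]
with $\chi_{a,c}=0$ if $\nu=0$.

Let $I$ be the union of blocks $a$ and $a+1$, and put $g=f_I\one\{k(I)\ge d\}$. For $c\ne a,a+1$, exchanging $k_1$ and $k_2$ turns $\chi_{a,c}$ into $\chi_{a+1,c}$. The symmetry of (\ref{split}) then gives $\|g\sqrt{\chi_{a,c}}\|=\|g\sqrt{\chi_{a+1,c}}\|$. Thus
\[
|\psi(a,c)-\psi(a+1,c)|\le\big\|(f-g)\sqrt{\chi_{a,c}}\big\|+\big\|(f-g)\sqrt{\chi_{a+1,c}}\big\|.
\]
The sum $\sum_c\chi_{a,c}$ is at most the indicator that block $a$ is steep. If one of the two blocks is steep and $k(I)<d$, then $I$ is irregular. For $c=a$ or $a+1$, one of the two values of $\psi$ is zero, and the square of the other is at most $\mu(I\text{ irregular})$. So (\ref{local}) and (\ref{irr}) yield
\[
\sum_c[\psi(a,c)-\psi(a+1,c)]^2\lesssim u^\zeta\cE_I+N^{-9}.
\]
Since $\psi(c,c)=0$ and $M^2u^\zeta\le N^\zeta$, we conclude that
\[
\sum_{a,c}\psi(a,c)^2\le M^2\sum_{a<M}\sum_c[\psi(a,c)-\psi(a+1,c)]^2\lesssim N^\zeta\cE(f)+1.
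\]
The left side is the $\mu$-mean number of steep full blocks on the event $\nu\ge1$. By (\ref{irr}), the same bound holds on the event that some pair is irregular.

In the remaining case no block is mild and no pair is irregular. Each block then loses at most $d$ letters of its string at each end, and keeps more than $d$. No further cancellation is possible. If $k'$ is the string length of the short block, it follows that $Md\le k+k'$. So either $M\le4k^2/(Md^2)\lesssim k^2/N$, or $M\le2k'/d\lesssim k'/\sqrt u$. By (\ref{count}), $\E e^{ck'^2/u}\lesssim1$ for small $c$, and so the entropy inequality gives $\mu(k'/\sqrt u)\lesssim\sqrt{1+H}$.

Adding the three cases and summing over levels,
\begin{equation}
\mu(S)\lesssim\ell\Big[N^\zeta\cE(f)+1+\frac{\mu(k^2)}N+\sqrt H\Big]. \label{step3}
\end{equation}
Now insert (\ref{step2}) and (\ref{step3}) in (\ref{step1}). The terms $\ell^{-2}H$ and $\ell^3\sqrt H$ can be absorbed on the left at a cost $O(\ell^6)$. This proves (\ref{ent}).

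\head{Proof of Theorem 1.} Apply (\ref{ent}) with $N=L$ to functions supported on $\cD_n$, where $k=0$. Entropy relative to the steady state is at most $H$. So in the steady state
\[
\Ent f^2\lesssim(\log L)^6\big[L^\zeta\cE(f)+\E f^2\big].
\]
Use this for $|f-\E f|$, and then use (\ref{roth}) and $T_n\lesssim L^\zeta$. This gives the first part of (\ref{lsi}).

For a reversible chain satisfying $\Ent f^2\le\tau\cE(f)$, with smallest stationary probability $\pi_{\min}$, one has $t_{\rm sat}\lesssim\tau(1+\log\log\pi_{\min}^{-1})$ \cite{dsc}. Here $\pi_{\min}\ge2^{-L}$, which gives the second part. By Theorem 3, whose proof does not use Theorem 1, we may let $\zeta$ decrease to $z$. The opposite inequality for the exponents follows from $t_{\rm sat}\gtrsim T_n$.

\section{Growth of the Interface}

\head{An arbitrary initial profile.} Fix $z<\zeta<\zeta'\le3$ and put $r=\lfloor\min(t^{1/\zeta'},L/3)\rfloor$. Since $W^2\ge1/2$, we may assume that $r$ is large. Let $f^2$ be the density of the state at time $s$ relative to the uniform measure on all words, and let $L\eta(s)=\Ent f^2$. Then $\eta\le\log2$. The standard bound on entropy production gives $\cE(f)\lesssim-L\,d\eta/ds$.

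For $r\le a<2r$, cut the interface at those sites $a,a+r,\dots$ that do not exceed $L-r$. The pieces have lengths between $r$ and $2r$. Heights are nonnegative, so a piece with endpoints $x,y$ has $k\le h_x+h_y$. Apply subadditivity of entropy, use (\ref{ent}) in each piece, and average over $a$. This gives
\begin{equation}
\eta\le C(\log r)^6\Big[-r^\zeta\frac{d\eta}{ds}+\frac1r+\frac{W^2}{r^2}\Big]. \label{ode}
\end{equation}

Suppose first that $\int_t^{2t}W^2ds\le tr$. Divide $[t,3t/2]$ into $\lceil\log_2r\rceil$ equal intervals, and let $\eta_j$ be the values of $\eta$ at their ends. Each interval is longer than $C(\log r)^6r^\zeta$. Integrating (\ref{ode}) over it, and using that $\eta$ decreases, we find
\[
\eta_{j+1}\le\tfrac12\eta_j+O\big((\log r)^7/r\big).
\]
Hence $\eta(s)\lesssim(\log r)^7/r$ for $s\ge3t/2$.

Put $v=\lfloor r/(\log r)^8\rfloor$. The relative entropies of the marginals on disjoint intervals add up to at most $L\eta$. So their average over all intervals of length $v$ is $O(1/\log r)$. By Pinsker's inequality, the event $|h_{x+v}-h_x|\ge\sqrt v/2$ has probability bounded below on average over $x$. Thus $W^2(s)\gtrsim v$ for $s\ge3t/2$.

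Whether or not the supposition holds, the left side of (\ref{grow}) is therefore $\gtrsim r/(\log r)^8$. Taking $\zeta'$ close to $z$ proves (\ref{grow}).

\head{The steady state.} Since $1-e^{-y}\asymp y/(1+y)$, expansion in eigenfunctions gives
\begin{equation}
\E[h_n(t)-h_n(0)]^2\asymp Y(t):=\inf_F\big\{\E(h_n-F)^2+t\,\cE(F)\big\}. \label{var}
\end{equation}
Let $I=[n-s,n+s]$ with $1\le s\le n/2$. By Cauchy--Schwarz and $\sum_kK(n-s,k)^2=C_{n-s}$, each word in $I$ has probability at most $C_{n-s}/C_n\lesssim4^{-s}$. So upper bounds for a simple random walk apply inside $I$.

For the upper bound in (\ref{stat}), take
\[
F=\frac1s\sum_{j=1}^s\ \min_{|x-n|\le j}h_x .
\]
Then $\E(h_n-F)^2\lesssim s$. Because the minimum is conserved locally, a flip at $x$ can change only the terms $j=|x-n|$ and $j=|x-n|+1$. It can do so only if $h_x$ is within $2$ of the lowest height between $n$ and $x$. This has probability $\lesssim(1+|x-n|)^{-1/2}$. Hence $\cE(F)\lesssim s^{-3/2}$.

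The choice $s=\lceil t^{2/5}\rceil$ gives $Y(t)\lesssim t^{2/5}$. If this $s$ exceeds $n/2$, a constant $F$ gives the same bound. The choice $s=\lfloor\epsilon n\rfloor$ with small $\epsilon$ gives $\Var F\gtrsim n$. Thus $T_n\gtrsim n^{5/2}$, which is the lower bound in Theorem 3.

For the lower bound in (\ref{stat}), let $\zeta>z$. By (\ref{count}), the event $\epsilon\sqrt s\le k(I)\le\sqrt s/\epsilon$ has probability at least $1/2$ if $\epsilon$ is small and $s$ is large. Each sector in this event contains $\gtrsim4^s/s$ words.

Now prescribe also $h_n-h_{n-s}$. One of the two halves attains the minimum over $I$, and its string is then determined. This leaves $\lesssim2^s/s$ choices for it. The other half has prescribed endpoints, which leaves $\lesssim2^s/\sqrt s$ choices. So each value of $h_n$ has conditional probability $\lesssim s^{-1/2}$, and the conditional variance of $h_n$ is $\gtrsim s$.

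Applying (\ref{sector}) to an arbitrary $F$ in these sectors, we obtain
\[
s\lesssim\E(h_n-F)^2+s^\zeta\cE(F).
\]
With $s=\lfloor\min(t^{1/\zeta},n/2)\rfloor$ this gives $Y(t)\gtrsim s$ whenever $s$ is large. A fixed large $s$ also gives $Y(t)\ge Y(1)\gtrsim1$ for large $n$, and this last bound is trivial for bounded $n$. Letting $\zeta$ approach $z$ completes the proof of Theorem 2.

\section{An Upper Bound on the Dynamical Exponent}

We bound $R_n$ by sending a current of peaks through a tree. A current $a$ enters on the left and a current $b$ leaves on the right. For $f$ on $\cD_{n+1}$ and $\sigma\ge0$, define
\begin{align*}
J_n^{a,b}(f)&=a\,[\E f-\E f(UDw)]+b\,[\E f(wUD)-\E f],\\
\|f\|_\sigma^2&=\frac1{C_n}\Big[\sum_{w\in\cD_n}\Gamma f(w)+\sigma\sum_{w\in\cD_{n+1}}(f(w)-\E f)^2\Big].
\end{align*}
Let $Q_n(a,b)$ be the best constant in $J_n^{a,b}(f)^2\le Q_n\|f\|_\sigma^2$. Then $Q_0=0$ and $Q_n(a,b)\le(|a|+|b|)^2R_n$. For $\sigma=0$ we have $Q_n(1,0)=R_n$.

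Write $w=U\alpha D\beta$, where the trees $\alpha,\beta$ have sizes $i$ and $j=n-1-i$. This split has probability $\pi_i=C_iC_j/C_n$. Let $G(\cdot,\cdot)$ be the average of $f$ over words of this form with given sizes. The growth probabilities of \cite{lw} are
\[
\theta_i=\frac{(i+1)(2i+1)(i+3j+3)}{n(n+1)(2n+1)}.
\]
They satisfy $\theta_i+\theta_j=1$ and
\[
\sum_i\pi_i\big[\theta_iG(i+1,j)+(1-\theta_i)G(i,j+1)\big]=\E f,
\]
as one checks from $(i+2)C_{i+1}=(4i+2)C_i$. We choose the current between $\alpha$ and $\beta$ to be
\[
c_i=a-(a-b)\theta_i-\kappa/\pi_i .
\]
The free parameter $\kappa$ lets $\alpha$ grow while $\beta$ shrinks, so that less current has to pass between them. We claim that
\begin{equation}
Q_n(a,b)\le\sum_i\pi_i\big[a^2+c_i^2+Q_i(a,c_i)+Q_j(c_i,b)\big]+\frac{2\kappa^2}\sigma, \label{rec}
\end{equation}
where the last term is absent if $\kappa=0$.

Let $d_i$ and $d_i'$ be the mean changes in $f$ when an inserted peak moves right past the displayed $U$ and $D$. Let $f_i'$ be the function on $\cD_{i+1}$ obtained by averaging $f$ over $\beta$, and $f_i''$ the function on $\cD_{j+1}$ obtained by averaging over $\alpha$. The terms at the junctions cancel, and the terms containing $\kappa$ telescope. This leaves
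\begin{align*}
J_n^{a,b}(f)={}&\sum_i\pi_i\big[ad_i+J_i^{a,c_i}(f_i')+c_id_i'+J_j^{c_i,b}(f_i'')\big]\\
&-\kappa\,[G(n,0)-G(0,n)].
\end{align*}
By Jensen's inequality, and the orthogonal decomposition of the variance over the sizes and the two independent trees,
\begin{align*}
\|f\|_\sigma^2\ge{}&\sum_i\pi_i\big[d_i^2+\|f_i'\|_\sigma^2+d_i'^2+\|f_i''\|_\sigma^2\big]\\
&+\frac\sigma2\,[G(n,0)-G(0,n)]^2.
\end{align*}
Cauchy--Schwarz now gives (\ref{rec}).

For $\kappa=\sigma=0$, the current $c_i$ lies between $a$ and $b$. Induction then gives $Q_n\le2n\max(a^2,b^2)$. So $R_n\le2n$, and $T_n\lesssim n^3$ by (\ref{equiv}).

To do better, put $u=a-b$ and $v=(a+b)/2$, and take
\[
\gamma=0.73,\qquad q(a,b)=v^2+\tfrac38u^2,\qquad \kappa=\frac{21}2\,\frac{v}{4\sqrt\pi\,n^{3/2}}.
\]
{\it There is an $\epsilon>0$ such that, for large $n$ and all $a,b$,}
\begin{equation}
\sum_i\pi_i\big[i^\gamma q(a,c_i)+j^\gamma q(c_i,b)-n^\gamma q(a,b)\big]\le-\epsilon\,n^{\gamma-1/2}q(a,b). \label{drift}
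\end{equation}

To prove this, let $g(x)=[x(1-x)]^{3/2}$. As $i/n\to x\in(0,1)$, we have $4\sqrt\pi\,n^{3/2}\pi_i\to1/g(x)$ and
\[
c_i\to c(x)=a-u\,x^2(3-2x)-\tfrac{21}2\,v\,g(x).
\]
For $i\le n/2$ we have $\pi_i\lesssim(i+1)^{-3/2}$ and $|c_i-a|\lesssim((i+1)/n)^{3/2}\sqrt q$. So the summand in (\ref{drift}) is $O((i+1)^{\gamma-3/2}q)$, and the same holds with $j$ at the other end. By dominated convergence, $4\sqrt\pi\,n^{1/2-\gamma}$ times the sum tends to
\[
\int_0^1\big[x^\gamma q(a,c)+(1-x)^\gamma q(c,b)-q(a,b)\big]\frac{dx}{g(x)}=2(\alpha_1v^2+\alpha_2u^2).
\]
The terms in $uv$ cancel under $x\to1-x$.

We evaluate the integral term by term, continuing analytically in the exponent of the weight $1/g$. Let $B$ be the beta function, and note that $B(-\frac12,-\frac12)=0$. With $y=\gamma-\frac12=0.23$ and $X=B(y,-\frac12)$, we get
\begin{align*}
\alpha_1={}&X-\frac{21}{2(\gamma+1)}+\frac58\Big(\frac{21}2\Big)^2B(y+3,\tfrac52),\\
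\alpha_2={}&\tfrac14\big[B(y,\tfrac72)+4B(y+1,\tfrac72)+4B(y+2,\tfrac72)\big]\\
&+\tfrac38\big[9B(y+4,-\tfrac12)-12B(y+5,-\tfrac12)+4B(y+6,-\tfrac12)\big].
\end{align*}
Each beta function is a rational multiple of $X$. In terms of rising factorials,
\[
B(y+r,s-\tfrac12)=X\,\frac{(y)_r(-\frac12)_s}{(y-\frac12)_{r+s}}.
\]
This gives $B(y+3,\frac52)<0.01441X$. The two brackets in $\alpha_2$ are below $1.321X$ and $-0.891X$.

The tabulated values of Euler's gamma function at $1.23$ and $1.73$ are $0.91075$ and $0.91467$. They give $X=0.54\sqrt\pi\,\Gamma(0.23)/\Gamma(0.73)\in(3.02,3.03)$. Hence
\[
\alpha_1<1.993X-6.069<0,\qquad \alpha_2<-0.003X<0.
\]
Both sides of (\ref{drift}) are quadratic forms in two variables, so (\ref{drift}) follows.

Suppose now that $R_m\lesssim m^{\gamma'}$ for some $\gamma'>\gamma$. For large $N$, put $\sigma=N^{-3}$ and $m_0=N^{0.95}$. With $A=Cm_0^{\gamma'-\gamma}\ge1$ we have $Q_m\le Am^\gamma q$ for $m\le m_0$.

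For $m_0<n\le N$, the terms in (\ref{rec}) that do not contain $Q$ are $\lesssim(1+N^3/n^3)q\lesssim n^{0.16}q$. This is less than the gain $A\epsilon n^{0.23}q$ from (\ref{drift}). By induction, $Q_N\le AN^\gamma q$.

Since $\sigma T_{N+1}\lesssim1$, the norms $\|\cdot\|_\sigma$ and $\|\cdot\|_0$ are comparable on $\cD_{N+1}$. Hence
\[
R_N\lesssim N^{\gamma+0.95(\gamma'-\gamma)}.
\]
Starting from $\gamma'=1$ and repeating, we get $R_N\lesssim N^{0.73+\delta}$ for every $\delta>0$. By (\ref{equiv}), $z\le2.73$. This completes the proof of Theorem 3.

\section{Remaining Questions}

We have not determined $z$. Our bounds allow the value $8/3$ proposed in \cite{singh}, and they do not decide whether the gap has the logarithmic correction suggested in \cite{kd}. For the flat initial profile we have proved a lower bound on the growth and an upper bound on the saturation time. The matching lower bound on the saturation time is proved only for the worst initial profile. Finally, we have treated fixed ends only. The ring, the dimer model with finitely many colors, and the higher dimensional models of \cite{kd} need further arguments.

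\end{document}
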